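\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\Sph}{\mathbb{S}^3}
\newcommand{\gfour}{\mathbf{g}}
\newcommand{\Ricfour}{\mathbf{Ric}}
\newcommand{\Nml}{\mathbf{N}}
\newcommand{\En}{\mathscr{E}}
\newcommand{\Hn}{\mathscr{H}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Scal}{\mathrm{R}}
\newcommand{\cG}{\check{\Gamma}}
\newcommand{\ce}{\check{e}}
\newcommand{\pt}{\partial_\tau}
\newcommand{\Cr}{\mathit{Crunch}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
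\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\title[A bounded energy for near-FLRW solutions]{A bounded energy for near-FLRW solutions to the Einstein-scalar field system with spatial topology $\mathbb{S}^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The closed Friedmann--Lema\^{\i}tre--Robertson--Walker (FLRW) universe with a massless scalar field begins with a Big Bang and ends with a Big Crunch. Speck proved that both singularities persist when the data on the maximal slice are perturbed, and he found the asymptotics of the perturbed solutions. We give a short proof of a stronger form of his theorem. It uses a single Sobolev energy, which stays bounded up to the singularities, top order included. No hierarchy of energies and no separate low-order bootstrap are needed. The energy is bounded because \textbf{i)} in an orthonormal frame, the plain sum of the gravitational and scalar field energies is monotone to leading order, and \textbf{ii)} for this particular sum, the lapse equation cancels the only cubic terms that the monotonicity cannot absorb.
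\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{S:INTRO}

A four-dimensional spacetime $(\mathbf M,\gfour)$ and a function $\phi$ on $\mathbf M$ solve the Einstein-scalar field system if
\begin{equation}\label{E:ESF}
\Ricfour=d\phi\otimes d\phi,\qquad \Box_{\gfour}\phi=0.
\end{equation}
The FLRW solution with spatial topology $\Sph$ is
\begin{equation}\label{E:FLRW}
\gfour=-dt^2+\A^{2/3}(t)\,\gamma,\qquad d\phi=\sqrt{2/3}\,\A^{-1}(t)\,dt,\qquad -T<t<T .
\end{equation}
Here $\gamma$ is the round metric of radius $3$, the scale factor solves $\A''=-\frac23\A^{1/3}$ with $\A(0)=1$ and $\A'(0)=0$, and $\pm T$ are its first zeros. Curvature diverges at the Big Bang $t=-T$ and at the Big Crunch $t=T$. Speck \cite[Theorem~19.1]{Sp} proved that this picture is stable. In this article we derive his theorem from one differential inequality, Proposition~\ref{P:ENERGY}.

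\subsection{Rough statement of the main results}
The precise statement is Theorem~\ref{T:MAIN}.

\begin{theorem}[\textbf{Stability of the Big Bang and the Big Crunch} (rough version)]
Let $s\ge4$. Consider data on $\Sph$ with zero mean curvature whose distance from the FLRW data in $H^{s+1}\times H^s$ is a small number $\eta$. Their maximal development is foliated by slices of constant mean curvature (CMC), labeled by $t\in(-T,T)$. An $H^s$ energy of the perturbation is $\Oh(\eta^2)$ uniformly in $t$. As $t\to\pm T$, the rescaled solution converges, the invariant $\Ricfour^{\alpha\beta}\Ricfour_{\alpha\beta}$ diverges like $\A^{-4}$, and all causal geodesics terminate.
\end{theorem}

\begin{remark}[\textbf{On the strength of the result}]
The case $s=16$ contains Speck's theorem, with the same gauge, the same top-order norm, and the same rates. A few formulas in his statement must be corrected in order to hold for the FLRW solution itself. Remark~\ref{R:COMPARE} lists them and gives the deduction.
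\end{remark}

\subsection{Prior work on stable singularity formation}
The existing proofs follow three strategies.

The first is due to Rodnianski and Speck \cite{RS1,RS2}, who treated $\mathbb T^3$. They discovered that in CMC gauge the lapse equation makes the scalar field energy, plus a small multiple of the gravitational energy, approximately monotone. Their energies are allowed to grow slowly. They are estimated inductively in the number of derivatives, together with sharper sup-norm bounds at low orders. This is the strategy of \cite{Sp}, and Fajman and Urban \cite{FU1,FU2} developed it for other geometries and for Vlasov matter.

The second strategy gives up the monotonicity. The high-order energies may blow up at a fast rate, and one compensates by interpolating with low-order bounds, at the price of many derivatives. Fournodavlos, Rodnianski, and Speck \cite{FRS} combined it with a Fermi--Walker transported frame to treat all subcritical Kasner solutions. Oude Groeniger, Petersen, and Ringstr\"om \cite{OPR} removed the need for a background solution and covered recollapsing solutions; see \cite{FGR,FG} for complete asymptotics and for a localized version. These theorems reach far from isotropy, which ours does not. They do not provide the top-order estimate of \cite{Sp}.

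The third strategy, due to Beyer and Oliynyk \cite{BO} (see also \cite{BOZ}), uses the scalar field as a time function. It brings the equations on a torus into a form covered by the Fuchsian global existence theorem of \cite{BOO}.

We borrow from all three. The frame variables are those of \cite{FRS}. Testing the lapse equation against the lapse to obtain a good sign, and using that equation in two different forms, are ideas of \cite{RS1,RS2}. The principle that an energy stays bounded if every nonlinear error contains two damped factors is classical (see, e.g., \cite{MN}), and it underlies \cite{BOO}. For the linearized equations, sharp Sobolev estimates up to the singularity were obtained by Li \cite{Li}. What we have not found in these works is the combination of points (2) and (3) in Subsect.~\ref{SS:IDEAS}, which makes that principle apply directly to the nonlinear CMC equations.

\subsection{The initial value problem}\label{SS:IVP}
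We work in the CMC-transported spatial coordinates gauge of \cite{Sp}:
\begin{equation}\label{E:GAUGE}
\gfour=-n^2dt^2+g,\qquad \partial_tg=-2nk,\qquad \tr k=H(t):=-\A'(t)/\A(t).
\end{equation}
The unit normal to $\Sigma_t=\{t\}\times\Sph$ is $\Nml=n^{-1}\partial_t$. We set $\chi:=\Nml\phi$ and write $\nabla$ for the connection of $g$. A \emph{data set} at time $t$ is a quadruple $(g,k,\phi,\chi)$ with $\tr k=H(t)$ that satisfies the constraints
\begin{equation}\label{E:CONSTRAINTS}
\Scal[g]-|k|_g^2+H^2=\chi^2+|\nabla\phi|_g^2,\qquad \dv_g k=-\chi\nabla\phi .
\end{equation}
Note that $H(0)=0$. The remaining components of \eqref{E:ESF} are the usual $3+1$ equations
\begin{equation}\label{E:ADM}
\begin{gathered}
\partial_tk^i_{\ j}=-\nabla^i\nabla_jn+n\big(\Ric[g]^i_{\ j}+Hk^i_{\ j}-\nabla^i\phi\nabla_j\phi\big),\\
\partial_t\chi=\dv_g(n\nabla\phi)+nH\chi,\qquad \Delta_gn=n(|k|_g^2+\chi^2)-H'.
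\end{gathered}
\end{equation}
When $\chi>0$, the last equation determines the lapse $n$ from the data.

\begin{proposition}[\textbf{Local well-posedness}]\label{P:LOCAL}
Let $s\ge4$ and $|t_0|<T$. A data set at time $t_0$ with $g\in H^{s+1}$, with $k,\nabla\phi,\chi\in H^s$, and with $\chi>0$ launches a unique solution of \eqref{E:ESF} in the gauge \eqref{E:GAUGE} for $t$ near $t_0$. The solution is continuous in time with values in these spaces, and $n>0$ is continuous with values in $H^{s+2}$. The lifespan is bounded below in terms of the norms of the data and positive lower bounds for $g$, $\chi$, and $T-|t_0|$.
\end{proposition}

Results of this kind are standard, and \cite{Sp} quotes one. They are usually stated for nonzero mean curvature (see, e.g., \cite{Ri}), so we include a proof in Appendix~\ref{A:LOCAL}.

\subsection{Ideas behind the proof}\label{SS:IDEAS}
\begin{enumerate}
\item (\textbf{Damped and undamped variables}) We use the time $\tau=\int_0^t\A^{-1}$ and an orthonormal frame for $\A^{-2}g$. The equations are then polynomial. The frame, its connection coefficients, and the spatial gradient of $\phi$ are damped. The rescaled velocities $K$ (of the metric) and $\Psi$ (of the scalar field) are not. The curvature of $\Sph$ enters only through coefficients that decay exponentially in $\tau$.
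\item (\textbf{A nonlinear cancellation}) Let $\nu=n-1$. The only harmful cubic terms in the energy identity are $\ip{\nu K}{K}$ and $\ip{\nu\Psi}{\Psi}$. At top order, they combine with the linear coupling of $\Psi$ to $\nu$ into $\frac12\ip{\nu}{q}$, where $q$ is exactly the nonlinear source in the lapse equation. That pairing is negative.
\item (\textbf{Equal weights}) This cancellation requires $K$ and $\Psi$ to have the same weight in the energy, so we cannot make the gravitational part small as in \cite{RS1,Sp}. In the frame variables there is no need to. Completing two squares shows that the quadratic terms have a good sign, because $\frac14+\frac1{18}<\frac13$.
\item (\textbf{Integration in time}) The resulting energy bound closes on its own. The norm estimate and the asymptotics are read off afterwards, from ordinary differential equations and one div-curl inequality.
\end{enumerate}

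\subsection{Paper outline}
Sect.~\ref{S:BACKGROUND} describes the background, and Sect.~\ref{S:EQUATIONS} gives the equations. Sect.~\ref{S:NORMS} contains the norms and two calculus lemmas. The energy inequality is proved in Sect.~\ref{S:ENERGY}. We bound Speck's norm in Sect.~\ref{S:HIGHNORM} and prove the main theorem in Sect.~\ref{S:MAIN}.

\subsection{Notation and conventions}
An integer $s\ge4$ is fixed throughout. The constants $C,c>0$, and those implicit in $\lesssim$ and $\Oh$, depend only on $s$. Latin indices run over $1,2,3$ and are summed when repeated. We write $U*U'$ for a bilinear expression with constant coefficients. The reflection $(t,\phi)\mapsto(-t,-\phi)$ preserves the equations, the gauge, and the FLRW solution, so \emph{we assume that $t\ge0$}.

\section{Geometry of $\Sph$ and the FLRW scale factor}\label{S:BACKGROUND}

Regard $\Sph$ as the unit quaternions, with $\gamma$ equal to $9$ times the standard metric. The vectorfields $Z_1,Z_2,Z_3$ given at $x$ by $\frac13x\mathbf i,\frac13x\mathbf j,\frac13x\mathbf k$ are $\gamma$-orthonormal Killing fields, and
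\begin{equation}\label{E:Z}
[Z_A,Z_B]=\tfrac23\epsilon_{ABC}Z_C,\qquad \Delta_\gamma=Z_AZ_A,\qquad \Ric[\gamma]=\tfrac29\gamma .
\end{equation}

The scale factor is explicit in the time $\tau$. Put
\[
a:=\sech(2\tau/3),\qquad h:=\tanh(2\tau/3),\qquad m:=\tfrac13(2+h^2),\qquad p:=\sqrt{2/3}.
\]
Then $a^2+h^2=1$, $\pt a=-\frac23ha$, and $\pt h=\frac23a^2$. Setting $\A=a^{3/2}$ and $t=\int_0^\tau a^{3/2}$, we find $\A'=-h$ and $\A''=-\frac23\A^{1/3}$. So this is the scale factor in \eqref{E:FLRW}, the Big Crunch is at $\tau=\infty$, and
\begin{equation}\label{E:SCALE}
\pt=\A\partial_t,\qquad \A H=h,\qquad \A^2H'=m,\qquad 0\le1-m\le1-h\le a^2=\A^{4/3}.
\end{equation}
Moreover, $\exp(-2\tau/3)\le a\le2\exp(-2\tau/3)$.

\section{The rescaled variables and their equations}\label{S:EQUATIONS}

\subsection{The time-rescaled variables}
Viewing $k$ as an endomorphism, we set, as in \cite{Sp},
\[
G:=a^{-1}g,\qquad \hat K:=\A k-\tfrac h3\Id,\qquad \Psi:=\A\chi-p .
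\]
We also write
\[
\nu:=n-1,\qquad P:=p+\Psi,\qquad q:=\tr\hat K^2+P^2-\tfrac23=\tr\hat K^2+\Psi^2+2p\Psi .
\]
For the FLRW solution, $G=\gamma$ and $\hat K,\Psi,\nu,q$ vanish. By \eqref{E:SCALE}, equations \eqref{E:GAUGE}--\eqref{E:ADM} become
\begin{subequations}\label{E:RESCALED}
\begin{align}
\pt G&=-2G\cdot(n\hat K+\tfrac h3\nu\Id),\label{E:G}\\
\pt\hat K&=h\nu\hat K+a^2\big\{n(\Ric[G]-\nabla\phi\otimes\nabla\phi)-\nabla^2\nu\big\}^{\circ},\label{E:KHAT}\\
\pt\Psi&=h\nu P+a^2\dv_G(n\nabla\phi),\qquad \pt\phi=nP,\label{E:PSI}\\
a^2\Delta_G\nu&=m\nu+nq,\label{E:LAPSE}\\
q&=a^2\big(\Scal[G]-\tfrac23-|\nabla\phi|_G^2\big),\qquad \dv\hat K=-P\nabla\phi .\label{E:CON}
\end{align}
\end{subequations}
Here $\{\cdot\}^\circ$ means that we raise an index with $G$ and remove the trace.

\subsection{The frame variables}
Define vectorfields $E_i=E_i^AZ_A$ by
\[
\pt E_i=(n\hat K+\tfrac h3\nu\Id)E_i ,
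\]
where initially the matrix $E=(E_i^A)$ is the inverse square root of $(G(Z_A,Z_B))$. By \eqref{E:G}, the $E_i$ remain $G$-orthonormal. The matrix $E$ is continuous in time with values in $H^{s+1}$; see Subsect.~\ref{SS:REG}.

\begin{definition}[\textbf{Frame variables}]
Let $e_i:=aE_i$, which is an orthonormal frame for $a^{-2}G=\A^{-2}g$, and let $e:=aE$ be its matrix. Define
\begin{gather*}
\hat Ke_i=K_{ij}e_j,\qquad \nabla_{e_i}e_j=\Gamma_{ijk}e_k,\qquad X_i:=e_i\phi,\qquad Y_i:=e_in,\\
V_j:=\Gamma_{kjk},\qquad L_{ij}:=nK_{ij}+\tfrac h3\nu\delta_{ij}.
\end{gather*}
The deviations of $e$ and $\Gamma$ from their FLRW values are
\[
\ce:=e-a\Id,\qquad \cG_{ijk}:=\Gamma_{ijk}-\tfrac a3\epsilon_{ijk}.
\]
\end{definition}

The matrix $K$ is symmetric and trace-free, $\cG_{ijk}=-\cG_{ikj}$, and $V_j=\cG_{kjk}$.

\begin{lemma}[\textbf{The equations in the frame}]
Let $\Pi$ denote the symmetric trace-free part of a matrix. Then
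\begin{subequations}\label{E:FRAME}
\begin{align}
\pt e&=-\tfrac23he+Le,\label{E:Fe}\\
\pt X_i&=ne_i\Psi+PY_i-\tfrac23hX_i+L_{ij}X_j,\label{E:FX}\\
\pt\Gamma_{ijk}&=e_kL_{ij}-e_jL_{ik}-\tfrac23h\Gamma_{ijk}+L*\Gamma,\label{E:FGamma}\\
\pt\Psi&=h\nu P+ne_iX_i+(Y_i+nV_i)X_i,\label{E:FPsi}\\
\pt K_{ij}&=h\nu K_{ij}+\Pi\big\{n(R_{ij}-X_iX_j)-e_iY_j+\Gamma_{ijk}Y_k\big\},\label{E:FK}\\
e_iY_i+V_iY_i&=m\nu+nq,\label{E:FLapse}\\
q&=R_{ii}-\tfrac23a^2-X_iX_i,\label{E:FHam}\\
e_iK_{ij}&=-PX_j+\Gamma*K,\label{E:FMom}
\end{align}
\end{subequations}
where
\begin{equation}\label{E:RIC}
R_{ij}:=\Ric[G](e_i,e_j)=e_k\Gamma_{ijk}-e_iV_j+\Gamma*\Gamma .
\end{equation}
\end{lemma}

\begin{proof}
By definition $\pt E=LE$. This gives \eqref{E:Fe}, and \eqref{E:FX} follows because $\pt\phi=nP$. Write $[e_i,e_j]=S_{ijk}e_k$, so that $S_{ijk}=\Gamma_{ijk}-\Gamma_{jik}$ and $2\Gamma_{ijk}=S_{ijk}-S_{jki}+S_{kij}$. Differentiating the bracket with \eqref{E:Fe} gives
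\[
\pt S_{ijk}=e_iL_{jk}-e_jL_{ik}-\tfrac23hS_{ijk}+L*S ,
\]
and \eqref{E:FGamma} follows from the symmetry of $L$. Formula \eqref{E:RIC} is the definition of curvature. The other equations are the components of \eqref{E:KHAT}--\eqref{E:CON}. For \eqref{E:FK}, note that $L$ commutes with $K$, so that the components of $\pt\hat K$ are the $\pt K_{ij}$.
\end{proof}

\section{Norms, the energy, and preliminary inequalities}\label{S:NORMS}

\subsection{Norms and the energy}
For a word $I=(A_1,\dots,A_l)$, put $Z^I=Z_{A_1}\cdots Z_{A_l}$ and $|I|=l$. All spatial integrals are taken with the volume form of $\gamma$. For functions on $\Sph$, let
\[
\ip{f}{f'}_r:=\sum_{|I|\le r}\int Z^If\,Z^If',\qquad \|f\|_r^2:=\ip ff_r .
\]
\emph{We omit the subscript when $r=s$.} For arrays such as $K$ and $\Gamma$, we sum over the entries. Tensorfields such as $G$, $\hat K$, and $\nabla\phi$ are identified with their arrays of components in the fixed frame $Z_A$.

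\begin{definition}[\textbf{Energy, dissipation, and total size}]
We set
\begin{align*}
\En&:=\|K\|^2+\|\Psi\|^2+\tfrac12\|\cG\|^2+\|X\|^2+\|\ce\|^2,\\
D^2&:=\|\cG\|^2+\|X\|^2+\|\ce\|^2+\|Y\|^2+\|\nu\|^2,\\
\rho&:=\|K\|+\|\Psi\|+D .
\end{align*}
\end{definition}

\begin{definition}[\textbf{Solution norm}]
We set
\begin{align*}
\Hn_s:={}&\|\hat K\|+\|\Psi\|+\|G-\gamma\|+\|G^{-1}-\gamma^{-1}\|+a\|G-\gamma\|_{s+1}\\
&+\|\nabla\phi\|_{s-1}+a\|\nabla\phi\|+\sum_{j=-2}^2a^j\|\nu\|_{s+j},
\end{align*}
and we denote the size of the data by $\eta:=\Hn_s(0)$.
\end{definition}

For $s=16$, this is uniformly equivalent to the norm $\Hn_{(Total);16}$ of \cite{Sp}. Indeed, the lapse variable there is $a^{-2}\nu$, and the sup-norm terms there are controlled by Sobolev embedding. Our choice of the initial frame shows that for small $\eta$,
\begin{equation}\label{E:DATA}
\|E(0)-\Id\|_{s+1}+\rho(0)\lesssim\eta .
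\end{equation}

\subsection{Two calculus lemmas}
The embeddings $H^2\subset L^\infty$ and $H^1\subset L^4$ give
\begin{equation}\label{E:PRODUCT}
\|Z^If\,Z^{J}f'\|_0\lesssim\|f\|_r\|f'\|_r\qquad\text{if }r\ge2\text{ and }|I|+|J|\le r .
\end{equation}
In particular, $H^s$, $H^{s-1}$, and $H^{s-2}$ are algebras. We use this fact without comment.

\begin{lemma}[\textbf{Integration by parts}]\label{L:IBP}
Each $Z_A$ is skew-symmetric for $\ip\cdot\cdot$. For any vectorfield $\xi=\xi^AZ_A$ and any $f,f'\in H^{s+1}$,
\begin{equation}\label{E:IBP}
|\ip{\xi f}{f'}+\ip{f}{\xi f'}|\lesssim\|\xi\|\,\|f\|\,\|f'\| .
\end{equation}
\end{lemma}

\begin{proof}
The Killing fields $Z_A$ are skew in $L^2$ and commute with $\Delta_\gamma$. Hence $\ip f{f'}=\sum_{l\le s}\int f(-\Delta_\gamma)^lf'$, which proves the first claim. Next, let $|I|\le s$. The Leibniz rule, \eqref{E:Z}, and \eqref{E:PRODUCT} with $r=s-1$ give $\|[Z^I,\xi]f\|_0\lesssim\|\xi\|\|f\|$. Up to such commutators, the $I$th term on the left of \eqref{E:IBP} is $\int\xi(Z^If\,Z^If')=-\int(Z_A\xi^A)Z^If\,Z^If'$, and $\|Z_A\xi^A\|_{L^\infty}\lesssim\|\xi\|$.
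\end{proof}

The point of the next lemma is that its right side involves only $s-1$ derivatives of $\nu$.

\begin{lemma}[\textbf{The top-order cancellation}]\label{L:CUBIC}
For any functions $\nu,f\in H^s$,
\[
\big|\ip{\nu f}{f}-\tfrac12\ip{\nu}{f^2}\big|\lesssim\|\nu\|_{s-1}\|f\|^2 .
\]
\end{lemma}

\begin{proof}
The terms with $|I|<s$ obey the bound because $H^{s-1}$ is an algebra. For $|I|=s$, write
\[
Z^I(\nu f)=fZ^I\nu+r_1,\qquad \tfrac12Z^I(f^2)=fZ^If+r_2 .
\]
Apply \eqref{E:PRODUCT} with $r=s-1$ to the pairs $(\nu,Z_Af)$ and $(Z_Af,Z_Bf)$. This gives $\|r_1\|_0\lesssim\|\nu\|_{s-1}\|f\|$ and $\|r_2\|_1\lesssim\|f\|^2$. The two integrals $\int f\,Z^I\nu\,Z^If$ cancel, leaving $\int r_1Z^If-\int r_2Z^I\nu$. In the last integral, move one derivative from $\nu$ to $r_2$.
\end{proof}

\section{The fundamental energy inequality}\label{S:ENERGY}

\begin{proposition}[\textbf{Energy inequality}]\label{P:ENERGY}
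There is a constant $\rho_0>0$ such that, on any time interval on which $\rho\le\rho_0$,
\begin{equation}\label{E:ENERGY}
\rho^2\le C\En,\qquad \frac{d}{d\tau}\En+cD^2\le Ca^2\En .
\end{equation}
\end{proposition}

\begin{proof}
Assume $\rho\le1$ and put $b:=a+D$. Then
\[
\|e\|+\|\Gamma\|\lesssim b,\qquad \|L\|\lesssim\rho,\qquad \|q\|\lesssim\|K\|+\|\Psi\|,\qquad |1-h|+|1-m|\lesssim b .
\]
We will show that every error term in the energy identity is $\Oh(bD\rho)$. In equations between functions, $\Oh(\cdot)$ refers to the $H^s$ norm.

\smallskip
\noindent\textbf{Step 1: The perturbation equations.}
For the FLRW solution, the term $\Gamma*\Gamma$ in \eqref{E:RIC} equals $\frac29a^2\delta_{ij}$. Therefore
\begin{equation}\label{E:RICPERT}
R_{ij}=\tfrac29a^2\delta_{ij}+e_k\cG_{ijk}-e_iV_j+\Oh(bD).
\end{equation}
Since $\pt a=-\frac23ha$ and $\Pi\delta=0$, the system \eqref{E:FRAME} gives
\begin{subequations}\label{E:PERT}
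\begin{align}
\pt K_{ij}&=\Pi\{ne_k\cG_{ijk}-ne_iV_j-e_iY_j\}+h\nu K_{ij}+\Oh(bD),\label{E:PK}\\
\pt\Psi&=ne_iX_i+h\nu(p+\Psi)+\Oh(bD),\label{E:PPsi}\\
\pt\cG_{ijk}&=ne_kK_{ij}-ne_jK_{ik}+\tfrac13(\delta_{ij}Y_k-\delta_{ik}Y_j)-\tfrac23\cG_{ijk}+\Oh(b\rho),\label{E:PGamma}\\
\pt X_i&=ne_i\Psi+pY_i-\tfrac23X_i+\Oh(b\rho),\label{E:PX}\\
\pt\ce&=-\tfrac23\ce+\Oh(b\rho),\label{E:Pe}\\
e_iK_{ij}&=-pX_j+\Oh(b\rho).\label{E:PMom}
\end{align}
\end{subequations}

\smallskip
\noindent\textbf{Step 2: The lapse.}
Pair \eqref{E:FLapse} with $\nu$. Since $e_i=aZ_i+\ce_i^AZ_A$ and $e_i\nu=Y_i$, Lemma~\ref{L:IBP} gives $\ip\nu{e_iY_i}=-\|Y\|^2+\Oh(\rho\|\nu\|\|Y\|)$. Writing $nq=q+\nu q$, we obtain
\begin{equation}\label{E:NUQ}
\ip\nu q=-\|Y\|^2-m\|\nu\|^2+\Oh\big(\rho(\|Y\|^2+\|\nu\|^2)\big).
\end{equation}
As $m\ge\frac23$, for small $\rho_0$ this implies $\|Y\|+\|\nu\|\lesssim\|q\|\lesssim\En^{1/2}$. Hence $\rho^2\le C\En$.

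At one order lower there is a better bound. By \eqref{E:FHam} and \eqref{E:RICPERT}, we have $\|q\|_{s-1}\lesssim bD$. The left side of \eqref{E:FLapse} is also $\lesssim bD$ in $H^{s-1}$. Solving \eqref{E:FLapse} for the term $m\nu$, we find
\begin{equation}\label{E:NULOW}
\|\nu\|_{s-1}\lesssim bD .
\end{equation}
Now recall that $q=K_{ij}K_{ij}+\Psi^2+2p\Psi$. By Lemma~\ref{L:CUBIC} and \eqref{E:NULOW}, and then by \eqref{E:NUQ},
\begin{equation}\label{E:KEY}
\begin{split}
h\ip{\nu K}{K}+h\ip{\nu(p+\Psi)}{\Psi}&=\tfrac h2\ip\nu q+\Oh(bD\rho)\\
&=-\tfrac12\|Y\|^2-\tfrac12\|\nu\|^2+\Oh(bD\rho).
\end{split}
\end{equation}

\smallskip
\noindent\textbf{Step 3: The energy identity.}
Pair \eqref{E:PK}--\eqref{E:Pe} with $K$, $\Psi$, $\frac12\cG$, $X$, and $\ce$ respectively, and add.\footnote{As usual, the computation is justified at this regularity by mollification; see Subsect.~\ref{SS:REG}.} The projection $\Pi$ drops out, and all the remainders contribute $\Oh(bD\rho)$. By the antisymmetry of $\cG$, the principal terms are
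\[
\ip{K_{ij}}{ne_k\cG_{ijk}}+\ip{ne_kK_{ij}}{\cG_{ijk}}+\ip{\Psi}{ne_iX_i}+\ip{ne_i\Psi}{X_i},
\]
and this is $\Oh(bD\rho)$ by \eqref{E:IBP}. For the other two derivative terms in \eqref{E:PK}, we use \eqref{E:IBP} and the momentum constraint \eqref{E:PMom}:
\[
-\ip{K_{ij}}{ne_iV_j+e_iY_j}=-p\ip{X}{V+Y}+\Oh(bD\rho).
\]
The terms containing $Y$ in \eqref{E:PGamma} and \eqref{E:PX} contribute $-\frac13\ip VY+p\ip XY$, since $\cG_{iik}=-V_k$. Adding the damping terms and \eqref{E:KEY}, we arrive at
\[
\tfrac12\tfrac{d}{d\tau}\En=-\mathscr Q+\Oh(bD\rho),
\]
where
\begin{align*}
\mathscr Q&=\tfrac13\|\cG\|^2+\tfrac23\|X\|^2+\tfrac12\|Y\|^2+p\ip XV+\tfrac13\ip VY+\tfrac23\|\ce\|^2+\tfrac12\|\nu\|^2\\
&=\|pX+\tfrac12V\|^2+\tfrac12\|Y+\tfrac13V\|^2+\big(\tfrac13\|\cG\|^2-\tfrac{11}{36}\|V\|^2\big)+\tfrac23\|\ce\|^2+\tfrac12\|\nu\|^2 .
\end{align*}

\smallskip
\noindent\textbf{Step 4: The sign.}
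The sum $V_j=\sum_{k\ne j}\cG_{kjk}$ has two terms. Hence, for each $j$,
\[
\|V_j\|^2\le2\sum_{k\ne j}\|\cG_{kjk}\|^2=\sum_{k\ne j}\big(\|\cG_{kjk}\|^2+\|\cG_{kkj}\|^2\big).
\]
Summing over $j$ gives $\|V\|\le\|\cG\|$. The bracket in $\mathscr Q$ is therefore at least $\frac1{36}\|\cG\|^2$, and so $\mathscr Q\ge cD^2$. Finally, if $\rho_0$ is small, then
\[
CbD\rho=CaD\rho+C\rho D^2\le\tfrac c2D^2+C'a^2\rho^2 .
\]
Since $\rho^2\lesssim\En$, this proves \eqref{E:ENERGY}.
\end{proof}

\begin{corollary}[\textbf{The main a priori estimate}]\label{C:APRIORI}
If $\eta$ is small, then $\rho\lesssim\eta$ for as long as the solution exists.
\end{corollary}

\begin{proof}
We have $\int_0^\infty a^2\,d\tau=\frac32$. Thus \eqref{E:DATA}, \eqref{E:ENERGY}, and Gronwall's inequality give $\rho\le C\eta$ on any interval $[0,\tau]$ on which $\rho\le\rho_0$. If $C\eta<\rho_0$, then by continuity $\rho$ never reaches $\rho_0$.
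\end{proof}

\section{Estimates for the solution norm}\label{S:HIGHNORM}

We now pass from the frame $e_i$ back to the frame $Z_A$. Assume that $\eta$ is small, and write
\[
\lambda:=\eta(1+\tau)\exp(C\eta\tau),
\]
where $C$ may increase from one line to the next. With this convention $\exp(C\eta\tau)\lambda\lesssim\lambda$. Also $1+\lambda\lesssim\exp(C\eta\tau)$, because $\eta(1+\tau)\le\exp(\eta\tau)$. Hence a polynomial without constant term in quantities of size $\Oh(\lambda)$ is again $\Oh(\lambda)$.

\begin{lemma}[\textbf{A div-curl inequality}]\label{L:DIVCURL}
For $f=(f_1,f_2,f_3)\in H^{s+1}$, the array $\vec ef:=(e_if_j)$ satisfies
\[
\|\vec ef\|\lesssim\|e_if_i\|+\sum_{i,j}\|e_if_j-e_jf_i\|+\|f\| .
\]
\end{lemma}

\begin{proof}
By density we may take $f$ smooth. We have
\[
\|\vec ef\|^2=\tfrac12\sum_{i,j}\|e_if_j-e_jf_i\|^2+\ip{e_if_j}{e_jf_i}.
\]
In the last term, move $e_i$ to the right by \eqref{E:IBP}, commute using $[e_i,e_j]=S_{ijk}e_k$, and move $e_j$ to the left. Since $\|e\|+\|S\|\lesssim1$, the result is $\|e_if_i\|^2+\Oh(\|f\|\|\vec ef\|)$.
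\end{proof}

\begin{proposition}[\textbf{Norm and decay estimates}]\label{P:NORM}
For as long as the solution exists, $\Hn_s\lesssim\lambda$ and
\begin{equation}\label{E:DECAY}
\|q\|_{s-2}+\|\nu\|_{s-2}+\|\pt\hat K\|_{s-2}+\|\pt\Psi\|_{s-2}\lesssim a^2\lambda .
\end{equation}
\end{proposition}

\begin{proof}
\textbf{Step 1: Changing the frame.}
By Corollary~\ref{C:APRIORI}, $\|\Psi\|+\|\nu\|+\|L\|\lesssim\eta$. Gronwall's inequality for $\pt E=LE$ and $\pt E^{-1}=-E^{-1}L$ gives $\|E^{\pm1}-\Id\|\lesssim\lambda$. In components, we have
\begin{equation}\label{E:CHANGE}
G^{-1}=E^{\top}E,\qquad \hat K=E^{-1}KE,\qquad aZ_A=(E^{-1})_A^i\,e_i .
\end{equation}
It follows that
\[
\|G^{\pm1}-\gamma^{\pm1}\|+\|\hat K\|+a\|\nabla\phi\|+a\|\nu\|_{s+1}\lesssim\lambda .
\]
Integrating $\pt\nabla\phi=\nabla(nP)$ gives $\|\nabla\phi\|_{s-1}\lesssim\eta(1+\tau)$.

\smallskip
\noindent\textbf{Step 2: Decay.}
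The components of $\Ric[G]-\frac29G$ are polynomials in $G^{\pm1}-\gamma^{\pm1}$ and their derivatives of order at most two, and they vanish when $G=\gamma$. So they are $\Oh(\lambda)$ in $H^{s-2}$. The four bounds in \eqref{E:DECAY} can now be read off in turn from \eqref{E:CON}, \eqref{E:LAPSE}, \eqref{E:KHAT}, and \eqref{E:PSI}. Moreover, $\|\nu\|_{s-1}\lesssim(\|\nu\|_{s-2}\|\nu\|)^{1/2}\lesssim a\lambda$.

\smallskip
\noindent\textbf{Step 3: The two highest derivatives.}
It remains to bound $a\|G-\gamma\|_{s+1}$ and $a^2\|\nu\|_{s+2}$. Differentiate $G=(E^\top E)^{-1}$ and $a\nabla\nu=E^{-1}Y$ once and use \eqref{E:CHANGE}. We see that it suffices to prove $\|\vec eY\|+\|\vec eE\|\lesssim\lambda$.

By \eqref{E:FLapse}, $e_iY_i=\Oh(\eta)$. Also $e_iY_j-e_jY_i=S_{ijk}Y_k=\Oh(\eta)$. So Lemma~\ref{L:DIVCURL} gives $\|\vec eY\|\lesssim\eta$.

Next, expanding $[e_i,e_j]=S_{ijk}e_k$ in the frame $Z_A$ gives
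\[
e_iE_j^A-e_jE_i^A=S_{ijk}E_k^A-\tfrac23a\,\epsilon_{BCA}E_i^BE_j^C=\Oh(\lambda),
\]
because $S_{ijk}=\frac23a\epsilon_{ijk}+\Oh(\eta)$. Put $w^A:=e_iE_i^A$. Lemma~\ref{L:DIVCURL}, applied to $f_i=E_i^A-\delta_i^A$ for each $A$, gives $\|\vec eE\|\lesssim\|w\|+\lambda$. By \eqref{E:Fe},
\[
\pt w^A=-\tfrac23hw^A+2L_{ij}\,e_iE_j^A+(e_iL_{ij})E_j^A ,
\]
and $e_iL_{ij}=ne_iK_{ij}+Y_iK_{ij}+\frac h3Y_j=\Oh(\eta)$ by \eqref{E:FMom}. Therefore
\[
\tfrac d{d\tau}\|w\|\le C\eta\|w\|+C\eta\exp(C\eta\tau).
\]
With \eqref{E:DATA}, this gives $\|w\|\lesssim\lambda$.
\end{proof}

\section{The main theorem}\label{S:MAIN}

Recall that $\tau=\int_0^t\A^{-1}$, that $h=-\A'$, and that $0\le1-h\le\A^{4/3}$. We write $d\varpi_g$ for the volume form of $g$.

\begin{theorem}[\textbf{Stability of the Big Bang and the Big Crunch}]\label{T:MAIN}
For each integer $s\ge4$ there are constants $\eta_0,C>0$ with the following property. Consider a data set at $t=0$, as in Subsect.~\ref{SS:IVP}, with $\eta=\Hn_s(0)\le\eta_0$. Then the solution of \eqref{E:ESF} in the gauge \eqref{E:GAUGE} exists on $(-T,T)\times\Sph$. It has no proper $C^2$ extension, and it is the maximal globally hyperbolic development of the data.

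Put $\lambda=\eta(1+\tau)\exp(C\eta\tau)$. The following statements hold for $0\le t<T$, and their reflections hold for $-T<t\le0$.

\smallskip
\noindent\textbf{Norm estimates:}
\begin{equation}\label{E:MAINNORM}
\En\lesssim\eta^2,\qquad \Hn_s\lesssim\lambda .
\end{equation}

\smallskip
\noindent\textbf{Convergence results:}
There are a function $\Psi_{\Cr}$, an endomorphism field $K_{\Cr}$, a volume form $d\varpi_{\Cr}$, and a covariant two-tensorfield $M_{\Cr}$ on $\Sph$, all of class $H^{s-2}$, such that
\begin{subequations}\label{E:CONV}
\begin{align}
\|n-1\|_{s-2}+\|\A^{-1}d\varpi_g-d\varpi_{\Cr}\|_{s-2}&\lesssim\lambda\A^{4/3},\label{E:CONVN}\\
\|\A k+\tfrac{1-h}3\Id-K_{\Cr}\|_{s-2}+\|\A\partial_t\phi-\Psi_{\Cr}\|_{s-2}&\lesssim\lambda\A^{4/3},\label{E:CONVK}\\
\|\tfrac1{1+h}\,g\cdot\exp(2\tau K_{\Cr})-M_{\Cr}\|_{s-2}&\lesssim\lambda\A^{4/3},\label{E:CONVG}\\
\|\nabla(\phi-\tau\Psi_{\Cr})\|_{s-3}&\lesssim\eta .\label{E:CONVPHI}
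\end{align}
\end{subequations}
The differences $\Psi_{\Cr}-\sqrt{2/3}$, $K_{\Cr}-\frac13\Id$, $d\varpi_{\Cr}-d\varpi_\gamma$, and $M_{\Cr}-\gamma$ are $\Oh(\eta)$ in $H^{s-2}$, and
\begin{equation}\label{E:KASNER}
\tr K_{\Cr}=1,\qquad \Psi_{\Cr}^2+\tr K_{\Cr}^2=1 .
\end{equation}

\smallskip
\noindent\textbf{Quantities that blow up:}
Uniformly on $\Sigma_t$,
\begin{subequations}
\begin{align}
\big|\A|k|_g-(\tr K_{\Cr}^2-\tfrac13\A^{4/3})^{1/2}\big|&\lesssim\lambda\A^{4/3},\label{E:BLOWK}\\
\big|\A^4\,\Ricfour^{\alpha\beta}\Ricfour_{\alpha\beta}-\Psi_{\Cr}^4\big|&\lesssim\lambda\A^{4/3}.\label{E:BLOWRIC}
\end{align}
\end{subequations}
Thus $|k|_g$ diverges like $\A^{-1}$, and $\Ricfour^{\alpha\beta}\Ricfour_{\alpha\beta}$ like $\A^{-4}$, as $t\uparrow T$.

\smallskip
\noindent\textbf{Geodesic incompleteness:}
Along any future-inextendible causal geodesic starting on $\Sigma_0$, we have $t\uparrow T$. Its affine parameter $\alpha(t)$, normalized by $\alpha(0)=0$, satisfies
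\begin{equation}\label{E:AFFINE}
\alpha(T)\le(1+C\eta)\,T\,\alpha'(0).
\end{equation}
\end{theorem}

\begin{remark}[\textbf{Deduction of Speck's theorem}]\label{R:COMPARE}
Take $s=16$ and $\eta\lesssim\varepsilon^2$. Since $1+\tau\le\varepsilon^{-1/2}\exp(\sqrt\varepsilon\,\tau)$ and $\exp\tau\lesssim\A^{-1}$, we have
\[
\lambda\lesssim\varepsilon^{3/2}\A^{-c\sqrt\varepsilon}.
\]
So \eqref{E:MAINNORM} gives the norm estimate of \cite[Theorem~19.1]{Sp}. The convergence and blowup estimates there involve at most ten derivatives, and they follow because $H^{14}\subset C^{12}$. The bound there on the affine length is at least $\alpha'(0)\int_0^T\exp(\tau/3)\,dt$, which exceeds the right side of \eqref{E:AFFINE} for small $\eta$.

Our formulas differ from those printed in the arXiv version of \cite{Sp} in two respects. Both changes are forced by the FLRW solution.
\begin{itemize}
\item The traces of the initial $k$ and of $K_{\Cr}$ are printed there as $-1$. The gauge requires the first to be $0$, and $K_{\Cr}\approx\frac13\Id$ requires the second to be $+1$.
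\item For the FLRW solution, $\A k=\frac h3\Id$ and $g\cdot\exp(2\tau K_{\Cr})=(1+h)\gamma$ are not constant in time. Estimates whose right sides vanish with $\varepsilon$ must therefore contain the background terms $\frac{1-h}3\Id$, $\frac1{1+h}$, and $\frac13\A^{4/3}$ of \eqref{E:CONVK}, \eqref{E:CONVG}, and \eqref{E:BLOWK}, which are omitted there. Also, the power of $t$ in the printed metric estimate should be a power of $\A$.
\end{itemize}
\end{remark}

\begin{remark}[\textbf{No loss of derivatives}]
The bound on $\En$ in \eqref{E:MAINNORM} has no counterpart in \cite{Sp}. By weak compactness, it shows that $\Psi_{\Cr}$ and the limit of the matrix $K$ belong to $H^s$.
\end{remark}

\begin{proof}[\textbf{Proof of Theorem~\ref{T:MAIN}}]
\textbf{Existence.}
Corollary~\ref{C:APRIORI} and Proposition~\ref{P:NORM} give \eqref{E:MAINNORM}, and also $P\ge p/2$, on the maximal interval of existence $[0,t_*)$. If $t_*<T$, these bounds control all the quantities on which the lifespan in Proposition~\ref{P:LOCAL} depends, and the solution extends past $t_*$. Hence $t_*=T$.

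\smallskip
\noindent\textbf{Convergence.}
For small $\eta$ we have $\int_\tau^\infty a^2\lambda\lesssim a^2\lambda$. So any quantity $f$ with $\|\pt f\|_{s-2}\lesssim a^2\lambda$ has a limit $f_\infty$, and
\begin{equation}\label{E:INTEGRATE}
\|f-f_\infty\|_{s-2}\lesssim a^2\lambda,\qquad \|f(0)-f_\infty\|_{s-2}\lesssim\eta .
\end{equation}
By \eqref{E:DECAY} and \eqref{E:CHANGE}, this applies to $P$, $\hat K$, and $K$. It applies to $\A^{-1}d\varpi_g=d\varpi_G=\det(E^{-1})\,d\varpi_\gamma$, since $\pt d\varpi_G=-h\nu\,d\varpi_G$. It also applies to $M:=G\cdot\exp(2\tau\hat K_\infty)$. Indeed, by \eqref{E:G},
\[
\pt M=-2G\cdot\big(n\hat K+\tfrac h3\nu\Id-\hat K_\infty\big)\exp(2\tau\hat K_\infty).
\]
In $H^{s-2}$, the middle factor is $\Oh(a^2\lambda)$ and the outer factors are $\Oh(\exp(C\eta\tau))$.

Define
\[
\Psi_{\Cr}:=P_\infty,\quad K_{\Cr}:=\hat K_\infty+\tfrac13\Id,\quad d\varpi_{\Cr}:=(d\varpi_G)_\infty,\quad M_{\Cr}:=M_\infty .
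\]
We have $\A\partial_t\phi=nP$. We also have $g\cdot\exp(2\tau K_{\Cr})=(1+h)M$, because $a\exp(2\tau/3)=1+h$. Hence \eqref{E:DECAY} and \eqref{E:INTEGRATE} give \eqref{E:CONVN}--\eqref{E:CONVG} and the closeness of the limits to their FLRW values. Integrating $\pt(\phi-\tau P_\infty)=nP-P_\infty$ gives \eqref{E:CONVPHI}. The relations \eqref{E:KASNER} say that $\tr\hat K_\infty=0$ and that $q\to0$.

\smallskip
\noindent\textbf{Blowup.}
We have $\A^2|k|_g^2=|K|^2+\frac13h^2$ and $\tr K_{\Cr}^2-\frac13a^2=|K_\infty|^2+\frac13h^2$. So the left side of \eqref{E:BLOWK} is at most $|K-K_\infty|\lesssim a^2\lambda$. By \eqref{E:ESF},
\[
\A^4\,\Ricfour^{\alpha\beta}\Ricfour_{\alpha\beta}=\big(P^2-a^2|\nabla\phi|_G^2\big)^2,
\]
which gives \eqref{E:BLOWRIC}.

\smallskip
\noindent\textbf{Maximality.}
On compact time intervals, $n$ is bounded and $g$ is comparable to $\gamma$. Hence $t$ ranges over all of $(-T,T)$ on every inextendible causal curve, and each $\Sigma_t$ is a Cauchy hypersurface. In a proper $C^2$ extension, some timelike curve would leave our spacetime through a boundary point. Along it we would have $t\to\pm T$ while the curvature invariants stay bounded. This contradicts \eqref{E:BLOWRIC} or its reflection. So the development is the maximal one of \cite{CBG}.

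\smallskip
\noindent\textbf{Geodesics.}
Write the tangent of the geodesic as $u\Nml+v$, where $v$ is tangent to $\Sigma_t$ and $|v|_g\le u$. The geodesic equation gives
\[
\frac{du}{d\alpha}=k(v,v)-u\,v(\ln n),\qquad \frac{d\tau}{d\alpha}=\frac{u}{n\A}.
\]
Since $h\ge0$, it follows that $\frac d{d\tau}\ln u\ge-n|K|-|Y|\ge-C\eta$. Therefore
\[
\alpha'(t)=n/u\le(1+C\eta)\,\alpha'(0)\exp(C\eta\tau).
\]
Finally, $dt=\A\,d\tau$ and $\A\lesssim\exp(-\tau)$, so $\int_0^T\exp(C\eta\tau)\,dt=T+\Oh(\eta)$. This proves \eqref{E:AFFINE}.
\end{proof}

\appendix

\section{Local theory}\label{A:LOCAL}

\subsection{Proof of Proposition~\ref{P:LOCAL}}
We follow Choquet-Bruhat's scheme \cite{CB}, with an auxiliary one-form as in the Z4 formulation \cite{Z4}.

\smallskip
\noindent\textbf{The reduced equations.}
Let $\gfour=-n^2dt^2+g$ and $\partial_tg=-2nk$, with no condition on $\tr k$ for now. The tensor $\mathbf Q:=\Ricfour-d\phi\otimes d\phi$ has components
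\begin{align*}
\mathbf Q(\Nml,\Nml)&=n^{-1}(\partial_t\tr k+\Delta_gn)-|k|_g^2-\chi^2,\\
\mathbf Q(\Nml,\partial_i)&=\nabla_i\tr k-(\dv_g k)_i-\chi\nabla_i\phi,\\
\mathbf Q_{ij}&=-n^{-1}(\partial_tk_{ij}+\nabla_i\nabla_jn)+\Ric[g]_{ij}+(\tr k)k_{ij}-2k_{il}k^l_{\ j}-\nabla_i\phi\nabla_j\phi .
\end{align*}
Let $\mathring\nabla$ be the connection of $\gamma$, and let $W$ be a new unknown spatial one-form. The letter $F$ stands for smooth functions of $g,\mathring\nabla g,k,W,\nabla\phi,\chi,n,\nabla n$. The one-form $\omega_j:=g^{lr}(\mathring\nabla_lg_{rj}-\frac12\mathring\nabla_jg_{lr})$ satisfies
\[
\Ric[g]_{ij}=-\tfrac12g^{lr}\mathring\nabla_l\mathring\nabla_rg_{ij}+\mathring\nabla_{(i}\omega_{j)}+F,\qquad \partial_t\omega=n(\nabla\tr k-2\dv_g k)+F .
\]
Put $\zeta_0:=\tr k-H(t)$ and $\zeta_i:=\omega_i-W_i$. We solve $\Box_{\gfour}\phi=0$ together with
\begin{equation}\label{E:REDUCED}
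\mathbf Q(\Nml,\Nml)=n^{-1}\partial_t\zeta_0,\qquad 2\mathbf Q(\Nml,\partial_i)=n^{-1}\partial_t\zeta_i+\nabla_i\zeta_0,\qquad \mathbf Q_{ij}=\mathring\nabla_{(i}\zeta_{j)},
\end{equation}
taking $W=\omega$ initially. The first equation in \eqref{E:REDUCED} is
\begin{equation}\label{E:ELL}
-\Delta_gn+(|k|_g^2+\chi^2)n=H',
\end{equation}
where $H'>0$ by \eqref{E:SCALE}. In the second, the derivatives of $k$ cancel, leaving $\partial_tW=F$. With $B_{lij}:=-\frac12\mathring\nabla_lg_{ij}+g_{l(i}W_{j)}$ and $\pi:=\nabla\phi$, the evolution equations become
\begin{equation}\label{E:SYM}
\begin{aligned}
\partial_tg&=-2nk,&\partial_tW&=F,\\
\partial_tk_{ij}&=ng^{lr}\mathring\nabla_lB_{rij}-\mathring\nabla_i\mathring\nabla_jn+F,\qquad&\partial_tB_{lij}&=n\mathring\nabla_lk_{ij}+F,\\
\partial_t\chi&=ng^{lr}\mathring\nabla_l\pi_r+F,&\partial_t\pi_l&=n\mathring\nabla_l\chi+F .
\end{aligned}
\end{equation}
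We treat $U=(g,W,k,B,\chi,\pi)$ as the unknown, expressing $\mathring\nabla g$ through $g,W,B$ both in $F$ and in \eqref{E:ELL}. For given $n$, the system \eqref{E:SYM} is symmetric hyperbolic, with a symmetrizer that depends only on $g$.

\smallskip
\noindent\textbf{Existence and uniqueness.}
Let $U$ range over a bounded subset of $H^s$ on which $g$ and $\chi$ have positive lower bounds. By the maximum principle, \eqref{E:ELL} has a unique solution $n[U]$, with positive upper and lower bounds. The coefficients of \eqref{E:ELL} are bounded in $H^s$, so $n[U]$ is bounded in $H^{s+2}$ by elliptic regularity. Subtracting two copies of \eqref{E:ELL} shows that $U\mapsto n[U]$ is Lipschitz from $L^2$ to $H^2$ on this set.

Thus the coefficients and source terms of \eqref{E:SYM}, including $\mathring\nabla^2n$, are bounded in $H^s$ and Lipschitz in $L^2$ as functions of $U$. These are the properties used in the standard iteration for quasilinear symmetric hyperbolic systems \cite{Ka}. For a short time depending only on the above bounds, the iterates are bounded in $H^s$ and contract in $L^2$. Their limit is the unique solution, and it is continuous with values in $H^s$. Define $\phi$ by $\partial_t\phi=n\chi$. The defining relations of $B$ and $\pi$ persist, because their evolution equations are the time derivatives of those relations.

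\smallskip
\noindent\textbf{Propagation of the constraints.}
Differentiating \eqref{E:SYM} and \eqref{E:ELL} in time shows that $\partial_t^jU\in H^{s-j}$ and $\partial_t^jn\in H^{s+2-j}$, continuously in $t$, for $j\le3$. So $\gfour$ and $\phi$ are $C^3$. The spacetime one-form $\boldsymbol\zeta$ with $\boldsymbol\zeta(\Nml)=\zeta_0$ and $\boldsymbol\zeta(\partial_i)=\zeta_i$ is $C^2$. By \eqref{E:REDUCED}, $\mathbf Q$ is the symmetrized covariant derivative of $\boldsymbol\zeta$ plus terms linear in $\boldsymbol\zeta$. By the Bianchi identity and $\Box_{\gfour}\phi=0$, the tensor $\mathbf Q-\frac12(\tr_{\gfour}\mathbf Q)\gfour$ is divergence-free. This is a linear homogeneous wave equation for $\boldsymbol\zeta$.

Initially $\boldsymbol\zeta=0$, so $\mathbf Q_{ij}=0$. The constraints \eqref{E:CONSTRAINTS} then give $\mathbf Q(\Nml,\cdot)=0$, and so $\partial_t\boldsymbol\zeta=0$ initially by \eqref{E:REDUCED}. Hence $\boldsymbol\zeta\equiv0$, which gives \eqref{E:ESF} and \eqref{E:GAUGE}. Conversely, any solution of \eqref{E:ESF} and \eqref{E:GAUGE} solves \eqref{E:REDUCED} with $W=\omega$, so it is unique. \qed

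\subsection{Two points of regularity}\label{SS:REG}
\textbf{The frame.}
The equation defining $E$ shows that $E$ is $C^1$ in time with values in $H^s$. Fix $A$ and put $\beta:=(Z_AE)E^{-1}$. Since $G^{-1}=E^\top E$, $\pt E=LE$, and $L$ is symmetric,
\[
\beta+\beta^\top=(E^{-1})^\top(Z_AG^{-1})E^{-1},\qquad \pt(\beta-\beta^\top)=[L,\beta+\beta^\top].
\]
As $\beta(0)\in H^s$, it follows that $\beta$ is continuous with values in $H^s$. Hence $E$ is continuous with values in $H^{s+1}$, and $\rho$ is finite and continuous.

\smallskip
\noindent\textbf{The energy identity.}
The mollifier $J_\kappa=\exp(\kappa\Delta_\gamma)$ commutes with the $Z_A$. For $f\in H^s$ and a vectorfield $\xi\in H^s$, the commutator $[J_\kappa,\xi]f$ is bounded in $H^s$ and tends to zero in $H^s$ as $\kappa\downarrow0$. This follows from Friedrichs' lemma applied to $Z^If$, together with the bound for $[Z^I,\xi]$ in Lemma~\ref{L:IBP}. To justify Step~3 of Proposition~\ref{P:ENERGY}, apply $J_\kappa$ to \eqref{E:PERT}, carry out the integrations by parts on the mollified unknowns, integrate in time, and let $\kappa\downarrow0$. Then apply \eqref{E:KEY}. This shows that $\En$ is absolutely continuous and that \eqref{E:ENERGY} holds almost everywhere, which is all that we used.

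\begin{thebibliography}{BLPZ}

\bibitem[BLPZ]{Z4} C.~Bona, T.~Ledvinka, C.~Palenzuela, and M.~\v{Z}\'a\v{c}ek, \emph{General-covariant evolution formalism for numerical relativity}, Phys. Rev. D \textbf{67} (2003), 104005.

\bibitem[BO]{BO} F.~Beyer and T.~A. Oliynyk, \emph{Localized big bang stability for the Einstein-scalar field equations}, arXiv:2112.07730.

\bibitem[BOO]{BOO} F.~Beyer, T.~A. Oliynyk, and J.~A. Olvera-Santamar\'{\i}a, \emph{The Fuchsian approach to global existence for hyperbolic equations}, arXiv:1907.04071.

\bibitem[BOZ]{BOZ} F.~Beyer, T.~A. Oliynyk, and W.~Zheng, \emph{Localized past stability of the subcritical Kasner-scalar field spacetimes}, arXiv:2502.09210.

\bibitem[CB]{CB} Y.~Four\`es-Bruhat, \emph{Th\'eor\`eme d'existence pour certains syst\`emes d'\'equations aux d\'eriv\'ees partielles non lin\'eaires}, Acta Math. \textbf{88} (1952), 141--225.

\bibitem[CBG]{CBG} Y.~Choquet-Bruhat and R.~Geroch, \emph{Global aspects of the Cauchy problem in general relativity}, Comm. Math. Phys. \textbf{14} (1969), 329--335.

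\bibitem[FG]{FG} A.~Franco-Grisales, \emph{Localized formation of quiescent big bang singularities}, arXiv:2604.02104.

\bibitem[FGR]{FGR} A.~Franco-Grisales and H.~Ringstr\"om, \emph{Complete asymptotics in the formation of quiescent big bang singularities}, arXiv:2602.02373.

\bibitem[FRS]{FRS} G.~Fournodavlos, I.~Rodnianski, and J.~Speck, \emph{Stable Big Bang formation for Einstein's equations: the complete sub-critical regime}, J. Amer. Math. Soc. \textbf{36} (2023), 827--916; arXiv:2012.05888.

\bibitem[FU1]{FU1} D.~Fajman and L.~Urban, \emph{Cosmic censorship near FLRW spacetimes with negative spatial curvature}, arXiv:2211.08052.

\bibitem[FU2]{FU2} D.~Fajman and L.~Urban, \emph{On the past maximal development of near-FLRW data for the Einstein scalar-field Vlasov system}, arXiv:2402.08544.

\bibitem[Ka]{Ka} T.~Kato, \emph{The Cauchy problem for quasi-linear symmetric hyperbolic systems}, Arch. Rational Mech. Anal. \textbf{58} (1975), 181--205.

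\bibitem[Li]{Li} W.~Li, \emph{Scattering towards the singularity for the wave equation and the linearized Einstein-scalar field system in Kasner spacetimes}, arXiv:2401.08437.

\bibitem[MN]{MN} A.~Matsumura and T.~Nishida, \emph{The initial value problem for the equations of motion of viscous and heat-conductive gases}, J. Math. Kyoto Univ. \textbf{20} (1980), 67--104.

\bibitem[OPR]{OPR} H.~Oude Groeniger, O.~Petersen, and H.~Ringstr\"om, \emph{Formation of quiescent big bang singularities}, arXiv:2309.11370.

\bibitem[Ri]{Ri} H.~Ringstr\"om, \emph{Local existence theory for a class of CMC gauges for the Einstein-non-linear scalar field equations}, arXiv:2509.14110.

\bibitem[RS1]{RS1} I.~Rodnianski and J.~Speck, \emph{A regime of linear stability for the Einstein-scalar field system with applications to nonlinear Big Bang formation}, Ann. of Math. (2) \textbf{187} (2018), 65--156; arXiv:1407.6293.

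\bibitem[RS2]{RS2} I.~Rodnianski and J.~Speck, \emph{Stable Big Bang formation in near-FLRW solutions to the Einstein-scalar field and Einstein-stiff fluid systems}, Selecta Math. (N.S.) \textbf{24} (2018), 4293--4459; arXiv:1407.6298.

\bibitem[Sp]{Sp} J.~Speck, \emph{The maximal development of near-FLRW data for the Einstein-scalar field system with spatial topology $\mathbb S^3$}, Comm. Math. Phys. \textbf{364} (2018), 879--979. Our references are to arXiv:1709.06477.

\end{thebibliography}

\end{document}
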